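\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\As}{\mathcal A}
\newcommand{\Bs}{\mathcal B}
\newcommand{\Fs}{\mathcal F}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Ks}{\mathcal K}
\newcommand{\Ls}{\mathcal L}
\newcommand{\Ns}{\mathcal N}
\newcommand{\Os}{\mathcal O}
\newcommand{\Ws}{\mathcal W}
\newcommand{\Zs}{\mathcal Z}
\newcommand{\FF}{\mathfrak F}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\mathrm{Ad}\,}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}

\begin{document}

\title{\Large\bf Spontaneously Broken Gauge Groups\\ and Amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}
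\maketitle

\begin{abstract}\noindent
Every compact metrizable group is known to be the gauge group of a local
quantum field theory. The corresponding question for spontaneously broken
symmetries, where the gauge group need not be compact, is answered here for
almost connected groups. Such a group $G$ occurs as a gauge group, broken
down to a subgroup $H$ and with an order parameter in every double cone, if
and only if $G$ is amenable and $H$ is compact. Free groups and the
pseudo-orthogonal groups $SO_0(n,1)$ occur as well, but only with a minimal
length for the order parameters. In order to recover the groups from the
observables, we prove that infinite tensor products of free scalar fields
have no nontrivial sectors of finite statistics. This confirms, for such
fields and sectors, a conjecture of Doplicher and Piacitelli.
\end{abstract}

\section{Introduction}

A Haag dual net of local observables in three or more spacetime dimensions
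determines a net of charged fields and a compact group of global gauge
transformations \cite{DHR,DR}. Doplicher and Piacitelli solved the inverse
problem by showing that every compact metrizable group arises in this way
\cite{DP}. The gauge symmetry in these theories is unbroken.

Spontaneous symmetry breaking enters the algebraic setting through a failure
of Haag duality \cite{Ro2}. Its general theory is due to Buchholz, Doplicher,
Longo and Roberts \cite{BDLR1,BDLR2}. One passes from the observables $\As$
to their dual net, and then to the field net $\Fs$ of the latter. The full
gauge group $G$ consists of the automorphisms of $\Fs$ which fix the
observables. The subgroup $H$ preserving the vacuum is compact, but $G$ need
not be. The standard example is the group $\RR$ of shifts of a free massless
field \cite{St}. To our knowledge, the inverse problem for the pair $(G,H)$
has remained unsolved. The examples we know of are built from compact groups
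and vector groups, and they leave open whether the Heisenberg group, the
$ax+b$ group or $SL(2,\RR)$ can be a gauge group.

We solve this problem for almost connected groups, in particular for Lie
groups with finitely many components, under one condition on the action.
Every double cone is to contain an order parameter, by which we mean a
nonzero positive operator whose expectation values in the transformed vacua
are integrable over $G$. The condition allows one to produce observables by
averaging fields over the group. It holds for all compact groups and for the
shifts of the massless field. We show that it forces $G$ to be amenable.
Conversely, every almost connected amenable group occurs, with any compact
subgroup as its unbroken part, and the observables are additive and have the
Reeh--Schlieder property.

In our models $G$ acts by affine isometries on the internal space of an
infinite multiplet of free fields. The fields smeared with one fixed test
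function then carry a nonsingular Gaussian action in the sense of Arano,
Isono and Marrakchi \cite{AIM}. Its temperature parameter is set by the size
of the region. We use their criterion for dissipativity, which goes back to
Vaes and Wahl \cite{VW}, together with the affine actions of amenable Lie
groups found by Tessera \cite{Te}. For certain nonamenable groups the
construction still works in large regions.

Since the multiplets are infinite, the usual proof that a free field has no
further sectors, which rests on the split property, is not available.
Doplicher and Piacitelli conjectured that infinite tensor products of free
theories have no nontrivial sectors \cite[Remark 1.1]{DP}. We prove this for
scalar fields and sectors of finite statistics. It follows that our massless
models have the gauge group $G$ in the intrinsic sense of \cite{BDLR1}.

Section \ref{general} contains the model independent results: the
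amenability constraint, and a criterion for a group to be the full gauge
group of its fixed points. The criterion is verified for free fields in
Section \ref{free}. The classification follows in Section \ref{groups}, and
Section \ref{conclusions} describes what remains open. The absence of sectors
is proved in the appendix.

\section{Order Parameters and Frames}\label{general}

Hilbert spaces are separable. The group $G$ is locally compact and second
countable, with left Haar measure $dg$ and left regular representation
$\lambda$. It is amenable if $L^\infty(G)$ has a left invariant mean. For a
connected Lie group this means that the quotient by the radical is compact.

\subsection{Field Nets and Their Symmetries}

We denote by $\Os$ the open double cones and by $\Ws$ the open wedges in
Minkowski space $\RR^d$, $d\geq2$. Only Bose fields are considered.

\begin{definition}
A field net consists of
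\begin{itemize}
\item[(a)] von Neumann algebras $\Fs(\Os)$ on a Hilbert space $\Hs$ which are
isotonous, commute at spacelike distances, and are additive:
$\Fs(\Os)=\bigvee_i\Fs(\Os_i)$ whenever $\Os=\bigcup_i\Os_i$,
\item[(b)] a continuous positive energy representation $U$ of the proper
orthochronous Poincar\'e group, whose adjoint action $\tau$ is covariant on
the net,
\item[(c)] an invariant unit vector $\Omega$ which is cyclic for the net and
spans the space of translation invariant vectors.
\end{itemize}
\end{definition}

Let $\FF$ be the $C^*$-algebra generated by the net, let
$\omega=\langle\Omega,\cdot\,\Omega\rangle$, and put
$\Fs(\Ws)=\bigvee_{\Os\subset\Ws}\Fs(\Os)$. We use three standard
consequences of the definition \cite{Haag,Ro1}.
\begin{itemize}
\item[(F1)] $\FF$ is irreducible, and $\Omega$ is cyclic and separating for
each $\Fs(\Os)$.
\item[(F2)] If $B$ is local and $a$ is spacelike, then
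$\tau_{ta}(B)\to\omega(B)1$ weakly as $t\to\infty$.
\item[(F3)] $\bigcap_{\Os\ni0}\Fs(\Os)=\CC1$.
\end{itemize}

An \emph{action} of $G$ on the net is a homomorphism $\alpha$ into the
automorphisms of $\FF$ which preserves each $\Fs(\Os)$, is pointwise
$\sigma$-weakly continuous there, and commutes with $\tau$. Its unbroken
subgroup and its observables are
$$H=\{g\in G:\omega\circ\alpha_g=\omega\},\qquad \As(\Os)=\Fs(\Os)^G.$$
The group $H$ is unitarily implemented, and $\Hs^H$ denotes its invariant
vectors. We put $\As(\Ws)=\bigvee_{\Os\subset\Ws}\As(\Os)$. The \emph{gauge
group} of $\As\subset\Fs$ is the group of all automorphisms of $\FF$ which
preserve each $\Fs(\Os)$ and fix each $\As(\Os)$ pointwise. For a general
action it may be much larger than $G$.

\begin{definition}
An order parameter in $\Os$ is a nonzero positive operator $B\in\Fs(\Os)$
such that
$$\int_G\omega(\alpha_g(B))\,dg<\infty.$$
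The action is locally proper if every double cone contains an order
parameter.
\end{definition}

This is a weak local form of integrability in the sense of \cite{CT}. For
compact $G$ one may take $B=1$. For the shifts of a massless field $\phi$ one
may take a compactly supported positive function of $\phi(f)$, where
$\int f=1$.

\subsection{The Amenability Constraint}

For positive $B\in\Fs(\Os)$ the average $M(B)=\int\alpha_g(B)\,dg$ is an
element of the extended positive cone of $\As(\Os)$. It satisfies
$M(ABA)=AM(B)A$ for selfadjoint $A\in\As(\Os)$. We first show that order
parameters can be normalized, using an argument of Borchers \cite{Bo}.

\begin{lemma}\label{normalize}
If the action is locally proper, then each $\Fs(\Os)$ contains a positive
operator $C$ with $M(C)\leq1$ and $\omega(M(C))\geq1/2$.
\end{lemma}

\begin{proof}
Let $B$ be an order parameter in some double cone. Since $\omega$ is faithful
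there and $\omega(M(B))<\infty$, the average $M(B)$ is a nonzero positive
selfadjoint operator affiliated with the observables. Let $E_n$ be its
spectral projection for $[1/n,n]$, and let $A_n=M(B)^{-1/2}E_n$. Then
\begin{equation}\label{cutoff}
M(A_nBA_n)=E_n\nearrow\operatorname{supp}M(B).
\end{equation}

Choose $\Os_1$ and a neighborhood $N$ of $0$ with $\Os_1+N\subset\Os$. By
\eqref{cutoff} there is a positive $C_1\in\Fs(\Os_1)$ such that $E=M(C_1)$ is
a nonzero projection. Put $Q=1-\bigvee_{x\in N}\tau_x(E)\in\Fs(\Os)$. Then
$QU(x)E=0$ for $x\in N$, and hence for all $x$ by the spectrum condition.
Averaging over $x$ gives $\|Q\Omega\|\,\|E\Omega\|=0$, so $Q=0$ by (F1).

There are therefore finitely many $x_i\in N$ with
$\omega(\bigvee_i\tau_{x_i}(E))>1/2$. The projection in this inequality is the
support of $M(B)$ for $B=\sum_i\tau_{x_i}(C_1)$. A second application of
\eqref{cutoff} produces $C$.
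\end{proof}

All vacua look alike at short distances, as observed in \cite{Ro1}. Combined
with the lemma, this yields almost invariant densities on the group.

\begin{theorem}\label{necessary}
If $G$ has a locally proper action on a field net, then $G$ is amenable and
the unbroken subgroup $H$ is compact.
\end{theorem}

\begin{proof}
Let $\Os_n$ decrease to the origin, and choose $C_n\in\Fs(\Os_n)$ as in Lemma
\ref{normalize}. The functions $m_n(g)=\omega(\alpha_g(C_n))$ are positive,
and $1/2\leq\|m_n\|_1\leq1$. If $\psi=\psi_+-\psi_-$ is the Jordan
decomposition of a hermitian normal functional on $\Fs(\Os_n)$, then
$$\int|\psi(\alpha_g(C_n))|\,dg\leq(\psi_++\psi_-)(M(C_n))\leq\|\psi\|.$$
Consequently, for $h\in G$,
$$\int|m_n(hg)-m_n(g)|\,dg\leq
\|(\omega\circ\alpha_h-\omega)\upharpoonright\Fs(\Os_n)\|.$$
The right hand side tends to zero. Otherwise there would be contractions
$B_n\in\Fs(\Os_n)$ on which the two states differ by a fixed amount. Both
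states are normal on $\Fs(\Os_1)$, and every weak limit point of $(B_n)$ is a
scalar by (F3), which is a contradiction. Hence any weak$^*$ limit point of
$m_n/\|m_n\|_1$ is a left invariant mean on $L^\infty(G)$.

The nonzero vector $m_1^{1/2}\in L^2(G)$ is fixed by $\lambda(H)$. Matrix
coefficients of $\lambda$ vanish at infinity, so the closed subgroup $H$ is
compact.
\end{proof}

\subsection{Frames and the Observable Net}

In the models we shall find order parameters of a stronger kind, namely local
operators with values in the group itself.

\begin{definition}
A frame in $\Os$ is a normal unital $*$-homomorphism
$\theta:L^\infty(G)\to\Fs(\Os)$ such that
$\alpha_h(\theta(k))=\theta(k(h^{-1}\,\cdot\,))$ for $h\in G$ and
$k\in L^\infty(G)$.
\end{definition}

A frame is injective, since its kernel is translation invariant. If
$0\neq k\in C_c(G)$ is positive, then $M(\theta(k))$ is a positive multiple
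of $1$, so $\theta(k)$ is an order parameter.

Put $\Bs=\Bs(L^2(G))$ and $\Ls=\lambda(G)''$. The function
$g\mapsto\lambda(g)$ is a unitary in $L^\infty(G)\vt\Ls$. Its image
$V\in\Fs(\Os)\vt\Ls$ under $\theta\otimes\id$ satisfies
\begin{equation}\label{V}
(\alpha_h\otimes\id)(V)=(1\otimes\lambda(h)^*)\,V,\qquad
(\id\otimes\Delta)(V)=V_{12}V_{13},
\end{equation}
where $\Delta(\lambda(g))=\lambda(g)\otimes\lambda(g)$. The slices of $V$
generate the range of $\theta$, and we also refer to $V$ as a frame. For
$B\in\Fs(\Os)$, let $\iota(B)\in\Fs(\Os)\vt L^\infty(G)$ be the function
$g\mapsto\alpha_g(B)$. The next lemma is a form of Landstad duality
\cite{La}.

\begin{lemma}\label{duality}
Let $\theta$ be a frame in $\Os$ with unitary $V$.\\[1mm]
(i) If $V'$ is another frame in $\Os$, then $V^*V'\in\As(\Os)\vt\Bs$.\\[1mm]
(ii) $\As(\Os)\vt\Bs$ is generated by $V^*\iota(\Fs(\Os))V$ and
$1\otimes\Ls'$.\\[1mm]
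(iii) $\Fs(\Os)=\As(\Os)\vee\theta(L^\infty(G))$.
\end{lemma}

\begin{proof}
The fixed points of $\alpha\otimes\id$ in $\Fs(\Os)\vt\Bs$ form the algebra
$\As(\Os)\vt\Bs$. So (i) follows from \eqref{V}. The same relation shows that
$\Ad V^*$ maps the fixed points of $\alpha\otimes\Ad\lambda$ onto those of
$\alpha\otimes\id$. By the commutation theorem for crossed products
\cite[Ch.~X, \S1]{Ta}, the former are generated by $\iota(\Fs(\Os))$ and
$1\otimes\Ls'$. Since $V$ commutes with $1\otimes\Ls'$, we obtain (ii).

Let $\Ns$ be the right hand side of (iii), and let $B\in\Fs(\Os)$. By (ii),
$\iota(B)\in\Ns\vt\Bs$. Thus $\alpha_g(B)\in\Ns$ for almost all $g$, and for
$g=e$ by continuity.
\end{proof}

Frames in different regions can be compared by means of observables. This
determines the relation between the two nets.

\begin{theorem}\label{structure}
Suppose that some double cone contains a frame.\\[1mm]
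(i) The map $g\mapsto\alpha_g$ is an isomorphism of $G$ onto the gauge group
of $\As\subset\Fs$.\\[1mm]
(ii) $\As(\Ws)=\Fs(\Ws)^H$ for every wedge $\Ws$.\\[1mm]
(iii) If every double cone contains a frame, then $\As$ is additive, and
$\As(\Os)\Omega$ is dense in $\Hs^H$ for every $\Os$.
\end{theorem}

\begin{proof}
(i) Let $V$ be a frame in $\Os$, and let $\beta$ belong to the gauge group.
We write $\beta$ also for $\beta\otimes\id$. Each translate
$V_x=(\tau_x\otimes\id)(V)$ is a frame. Lemma \ref{duality}(i), applied in a
double cone containing $\Os$ and $\Os+x$, gives
$\beta(V^*V_x)=V^*V_x$. Therefore
$$\beta(V)V^*=\beta(V_x)V_x^*\in\Fs(\Os+x)\vt\Ls,\qquad x\in\RR^d.$$
An operator belonging to all $\Fs(\Os+x)$ commutes with $\FF$ and is a
scalar. So $\beta(V)=(1\otimes u)V$ for a unitary $u\in\Ls$.

The second relation in \eqref{V} holds for both $V$ and $\beta(V)$. It
follows that $\Delta(u)=u\otimes u$. By Eymard's duality theorem \cite{Ey},
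the nonzero solutions of this equation in $\Ls$ are the operators
$\lambda(g)$. Hence $u=\lambda(h)^*$ for some $h$, and $\beta$ agrees with
$\alpha_h$ on the range of the frame. By Lemma \ref{duality}(iii) it agrees
with $\alpha_h$ on every local algebra containing $\Fs(\Os)$, and thus on
$\FF$. Injectivity follows from \eqref{V}.

\smallskip
(ii) We may take $\Ws=\{x:x_1>|x_0|\}$. Let $a$ be the unit vector in the
$1$-direction. Every compact subset of $\Ws$ lies in a double cone whose
closure is contained in $\Ws$. We call the operators localized in such double
cones interior. Let $\Ks$ be the closed subspace of all $k\in L^1(G)$ such
that
$$\alpha_k(B)\doteq\int k(g)\,\alpha_g(B)\,dg\in\As(\Ws)
\quad\text{for all interior }B.$$

The frame provides a positive local operator $C$ with $M(C)=1$. The function
$m(g)=\omega(\alpha_g(C))$ is integrable, strictly positive and left
$H$-invariant. We claim that $m\in\Ks$. Let $B\geq0$ be interior. For large
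$t$, the operator $\tau_{ta}(C)$ is interior and commutes with $B$. Hence
$X_t=M(B\,\tau_{ta}(C))$ belongs to $\As(\Ws)$ and has norm at most $\|B\|$.
For local $D$ and large $t$,
$$\langle D\Omega,X_tD\Omega\rangle=
\int\omega\big(D^*\alpha_g(B)D\;\tau_{ta}(\alpha_g(C))\big)\,dg.$$
The integrand is bounded by $\|D\|^2\|B\|\,m(g)$. By (F2) it converges to
$\omega(D^*\alpha_g(B)D)\,m(g)$. So $X_t\to\alpha_m(B)$ weakly, which proves
the claim.

For local $D$ put $s_D(g)=\omega(\alpha_g(D))$. If $k\in\Ks$ and $B$ is
interior, then $\alpha_k(B\,\tau_{ta}(D))$ belongs to $\As(\Ws)$ for large
$t$. By (F2) and dominated convergence it tends weakly to $\alpha_{ks_D}(B)$.
Thus $\Ks$ is stable under multiplication by the functions $s_D$.

These bounded continuous functions separate the points of $H\backslash G$,
by the definition of $H$. A countable subfamily already does so, and hence
they generate the Borel $\sigma$-algebra of $H\backslash G$. The unital
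$*$-algebra they generate is therefore dense in the $L^1$-space of the finite
measure induced by $m\,dg$. It follows that $\Ks$ contains every left
$H$-invariant integrable function.

As in the proof of Theorem \ref{necessary}, the existence of $m$ shows that
$H$ is compact. Let $k_n$ be the normalized characteristic function of
$HN_n$, where $N_n$ are compact neighborhoods shrinking to $e$. The measures
$k_n\,dg$ converge weakly to the Haar measure of $H$. Hence
$\int_H\alpha_h(B)\,dh\in\As(\Ws)$ for all interior $B$. The mean over $H$ is
a normal map and the interior operators are $\sigma$-weakly dense in
$\Fs(\Ws)$, so $\Fs(\Ws)^H\subset\As(\Ws)$. The opposite inclusion is clear.

\smallskip
(iii) Let $\Os=\bigcup_i\Os_i$ and $\Ns=\bigvee_i\As(\Os_i)$. Choose a frame
$V_i$ in each $\Os_i$. If $\Os_i$ meets $\Os_j$, there is a frame $V'$ in
their intersection, and
$$V_i^*V_j=(V_i^*V')(V_j^*V')^*\in\Ns\vt\Bs$$
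by Lemma \ref{duality}(i). Since $\Os$ is connected, $V_i^*V_j\in\Ns\vt\Bs$
for all $i,j$. Fix one of these frames and call it $V$. For
$B\in\Fs(\Os_i)$, Lemma \ref{duality}(ii) gives
$$V^*\iota(B)V=(V^*V_i)\,(V_i^*\iota(B)V_i)\,(V_i^*V)\in\Ns\vt\Bs.$$
The map $B\mapsto V^*\iota(B)V$ is a normal homomorphism and $\Fs$ is
additive. So this inclusion holds for all $B\in\Fs(\Os)$. Applying Lemma
\ref{duality}(ii) to $\Os$, we find $\As(\Os)=\Ns$.

By (ii), $\As(\Ws)\Omega$ is dense in $\Hs^H$. The Reeh--Schlieder theorem
for the additive net $\As$ then yields the last assertion.
\end{proof}

\section{Free Fields and Affine Isometric Actions}\label{free}

We now construct actions which admit frames. For a real test function $f$ and
a mass $\mu\geq0$ let
$$\|f\|_\mu^2=\int\frac{d\mathbf p}{2E_\mu(\mathbf p)}\,
|\widehat f(E_\mu(\mathbf p),\mathbf p)|^2,\qquad
E_\mu(\mathbf p)=(\mathbf p^2+\mu^2)^{1/2}.$$
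Two choices of the one-particle norm will be treated together:
$$\|f\|^2=\|f\|_0^2\quad(d\geq3),\qquad\text{or}\qquad
\|f\|^2=\int_{\mu_0}^\infty\|f\|_\mu^2\,d\mu\quad(d\geq2,\ \mu_0>0).$$
The first gives the free massless field. The second gives a generalized free
field with mass gap $\mu_0$. That continuous symmetries without currents can
be broken in the presence of a gap was shown in \cite{BDLR1}.

Let $\mathfrak h$ be the one-particle space and let $K$ be a real Hilbert
space. On the Fock space over $\mathfrak h\otimes K$ we have the field $\phi$,
normalized by $\omega(e^{i\phi(F)})=e^{-\|F\|^2/2}$. The algebras
$$\Fs(\Os)=\{e^{i\phi(f\otimes\xi)}:\operatorname{supp}f\subset\Os,\
\xi\in K\}''$$
form a field net. The following estimate ensures that constant shifts of the
field are locally implemented.

\begin{lemma}\label{shift}
For each $\Os$ there is a constant $C$ such that $|\int f|\leq C\|f\|$ for
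all real test functions $f$ with support in $\Os$.
\end{lemma}

\begin{proof}
Let $u_\mu$ be the Klein--Gordon solution of mass $\mu$ with Cauchy data
$(\chi,0)$ at time zero. Here $\chi$ is a real test function equal to $1$ on
a large ball, so that $u_\mu(x)=\cos\mu x_0$ on $\Os$. The Cauchy--Schwarz
inequality in momentum space gives
\begin{equation}\label{cos}
\Big|\int f(x)\cos(\mu x_0)\,dx\Big|\leq
\Big(\int2E_\mu|\widehat\chi|^2\,d\mathbf p\Big)^{1/2}\|f\|_\mu
\leq C_1(1+\mu)^{1/2}\|f\|_\mu.
\end{equation}
This settles the massless case.

In the massive case choose $T$ with $|x_0|\leq T$ on $\Os$. Let $P$ and $Q$
be the projections in $L^2(\RR)$ onto the times $|t|\leq T+1$ and the
frequencies $|\mu|\leq\mu_0$. The operator $PQ$ is compact and the ranges of
$P$ and $Q$ intersect trivially, so $\|PQ\|<1$. Hence $P(1-Q)P$ is invertible
on the range of $P$. It follows that there is a real even $b\in L^2(\RR)$
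with $Qb=0$ and $b=1$ on $[-T-1,T+1]$.

Convolve $b$ with a real even test function of integral $1$ supported in
$[-1,1]$, and take the Fourier transform. This gives an integrable function
$w$ on $[\mu_0,\infty)$ with
$$\int(1+\mu)\,w(\mu)^2\,d\mu<\infty,\qquad
\int w(\mu)\cos(\mu t)\,d\mu=1\quad(|t|\leq T).$$
Integrating \eqref{cos} against $|w|$ proves the assertion.
\end{proof}

Let $\pi$ be a continuous orthogonal representation of $G$ on $K$. A
\emph{cocycle} is a continuous map $c:G\to K$ with
$c(gh)=c(g)+\pi(g)c(h)$. It defines the affine isometric action
$\xi\mapsto\pi(g)\xi+c(g)$. Following \cite{AIM}, its \emph{Poincar\'e
exponent} is
$$\delta(c)=\inf\Big\{t>0:\int_Ge^{-t\|c(g)\|^2}dg<\infty\Big\}.$$
We always assume that $K$ contains infinitely many mutually orthogonal copies
of the real regular representation which are orthogonal to the range of $c$.
They can be added without changing $\|c\|$.

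By Lemma \ref{shift} there is a vector $k_\Os\in\mathfrak h$ with
$2\,\mathrm{Im}\langle k_\Os,f\rangle=\int f$ for all real $f$ supported in
$\Os$. Let $\Gamma$ denote second quantization. The unitaries
$e^{i\phi(k_\Os\otimes c(g))}\,\Gamma(1\otimes\pi(g))$ depend continuously on
$g$, and they induce on $\Fs(\Os)$ the automorphisms
\begin{equation}\label{action}
\alpha_g(\phi(f\otimes\xi))=\phi(f\otimes\pi(g)\xi)
-\langle\pi(g)\xi,c(g)\rangle\int f.
\end{equation}
This formula does not depend on $\Os$, and it commutes with the Poincar\'e
transformations. The cocycle identity gives $\alpha_g\alpha_h=\alpha_{gh}$.
So we have an action of $G$ on the net, and its unbroken subgroup is
$H=\{g:c(g)=0\}$.

The integral estimate in the next proof is the dissipativity criterion of
\cite[Theorem B]{AIM}.

\begin{prop}\label{frames}
Let $f$ be a real test function with support in $\Os$ and $\int f=1$, and put
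$\sigma=\|f\|$. If $\delta(c)<1/(8\sigma^2)$, then $\Os$ contains a frame.
\end{prop}

\begin{proof}
The operators $X(\xi)=\phi(f\otimes\xi)$, $\xi\in K$, commute strongly and
generate an $\alpha$-invariant abelian subalgebra $\Zs\subset\Fs(\Os)$. We
identify $(\Zs,\omega)$ with the bounded functions on a standard probability
space. The $X(\xi)$ are then centered Gaussian variables with covariance
$\sigma^2\langle\xi,\xi'\rangle$. Each $\alpha_h$ is induced by a nonsingular
transformation, so it also acts on random variables with values in a Polish
space. We choose jointly measurable versions of the processes below.

\smallskip
\emph{A random density on $G$.} Put
$$R(g)=\exp\Big(\frac{X(c(g))-\frac12\|c(g)\|^2}{2\sigma^2}\Big).$$
Its expectation is $\exp(-\|c(g)\|^2/8\sigma^2)$, which is integrable over
$G$ by assumption. Hence $q=R/\int R\,dg$ is almost surely an element of the
Polish space $\mathcal P\subset L^1(G)$ of probability densities.

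From \eqref{action} and $\pi(h)c(g)=c(hg)-c(h)$ one obtains
\begin{align*}
\alpha_h\big(X(c(g))-\tfrac12\|c(g)\|^2\big)
={}&\big(X(c(hg))-\tfrac12\|c(hg)\|^2\big)\\
&-\big(X(c(h))-\tfrac12\|c(h)\|^2\big).
\end{align*}
Thus $\alpha_h(R(g))=R(hg)/R(h)$. The factor $R(h)$ disappears upon
normalization, so $\alpha_h(q)=q(h\,\cdot\,)$.

\smallskip
\emph{Removing stabilizers.} Let $\eta\in C_c(G)$ be a real function which
attains its positive maximum only at $e$. Then $\lambda(h)\eta\neq\eta$ for
$h\neq e$. Let $\eta_n\in K$ be the copy of $\eta$ in the $n$-th of the
distinguished regular representations, and put $Y_n(g)=X(\pi(g)\eta_n)$.
The $Y_n$ are independent and identically distributed random elements of the
separable Fr\'echet space $L^2_{\rm loc}(G)$. They satisfy
$\alpha_h(Y_n)=Y_n(h\,\cdot\,)$.

Almost surely the sequence $(Y_n)$ is dense in the support $S$ of their
common law. In that event, a left translation which fixes every $Y_n$ fixes
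$S$ pointwise. If translation by $h$ fixes $S$ pointwise, then
$Y_1(h\,\cdot\,)=Y_1$ almost surely. Comparing variances gives
$\lambda(hg)\eta=\lambda(g)\eta$ for almost all $g$, hence for all $g$, and so
$h=e$. Therefore $(Y_n)$ has almost surely trivial stabilizer.

\smallskip
\emph{The frame.} The group $G$ acts continuously by left translations on the
Polish space $Z=\mathcal P\times L^2_{\rm loc}(G)^{\NN}$. The orbits are
closed, because $\|q_1(g^{-1}\,\cdot\,)-q_2\|_1\to2$ as $g\to\infty$ for any
$q_1,q_2\in\mathcal P$. The saturation of an open set is open. By
\cite[Theorem 12.16]{Ke}, there is thus a Borel map $s:Z\to Z$ which is
constant on each orbit and selects a point of it.

The set $Z_0$ of points with trivial stabilizer is an invariant $G_\delta$.
On $Z_0$ the equation $z=\gamma(z)s(z)$ defines a map $\gamma:Z_0\to G$. It
has a Borel graph and so is Borel, and $\gamma(hz)=h\gamma(z)$.

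The random point $\zeta=(q,(Y_n))$ lies almost surely in $Z_0$ and satisfies
$\alpha_h(\zeta)=h^{-1}\zeta$. Hence
$\alpha_h(\gamma(\zeta))=h^{-1}\gamma(\zeta)$. In particular, the law of
$\gamma(\zeta)$ is quasi-invariant and therefore equivalent to the Haar
measure. So $\theta(k)=k(\gamma(\zeta))$ defines a normal homomorphism
$L^\infty(G)\to\Zs$, and it is a frame.
\end{proof}

It remains to find cocycles with a small exponent and a prescribed zero set.
Tessera proved that a connected amenable Lie group has, for every $r<1$, a
cocycle for its regular representation satisfying
\begin{equation}\label{tessera}
\|c(g)\|\geq C^{-1}|g|^r-C
\end{equation}
for some $C>0$ \cite[Theorem 1]{Te}. Here $|g|$ is the word length with
respect to a compact generating set. His theorem also covers the polycyclic
groups, the Baumslag--Solitar groups $BS(1,n)$, and the wreath products
$F\wr\mathbb Z$ with $F$ finite.

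\begin{lemma}\label{cocycles}
(i) Every almost connected amenable group has a cocycle of exponent
$0$.\\[1mm]
(ii) If $G$ has a cocycle of exponent $\delta$ and $H\subset G$ is a compact
subgroup, then $G$ has a cocycle of exponent $\delta$ whose zero set is $H$.
\end{lemma}

\begin{proof}
(i) The Haar measure of a ball in a compactly generated group grows at most
exponentially with the radius. So \eqref{tessera} with $r=2/3$ gives exponent
$0$ for connected amenable Lie groups.

Let $G$ be an amenable Lie group with finitely many components. Induce such
an affine action from the identity component $G_0$ to $G$. Its restriction to
$G_0$ contains the original action as a factor. Moreover, $\|c\|$ changes by a
bounded amount under right multiplication by the finitely many coset
representatives. So the exponent is again $0$.

Finally, an almost connected group has a compact normal subgroup whose
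quotient is a Lie group with finitely many components, by the Gleason--Yamabe
theorem. The cocycle of the quotient pulls back to one of exponent $0$.

(ii) The compact group $H$ fixes a point of the affine space. Taking this
point as the origin, we obtain a cocycle which vanishes on $H$. Let
$\eta\in C_c(G)$ be real and left $H$-invariant, with a positive maximum
attained exactly on $H$. One may take
$\eta=\max(0,\varepsilon-\operatorname{dist}(\,\cdot\,,H))$ for a left
invariant metric and small $\varepsilon$. The cocycle $\lambda(g)\eta-\eta$
vanishes exactly on $H$, and we add it as a direct summand. Both
modifications change $\|c\|$ by a bounded function, so the exponent is
unchanged.
\end{proof}

\section{The Possible Gauge Groups}\label{groups}

Let $G$ be almost connected and amenable, and let $H\subset G$ be compact.
Lemma \ref{cocycles} provides a cocycle of exponent $0$ with zero set $H$. By
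Proposition \ref{frames}, the action \eqref{action} has a frame in every
double cone. It is thus locally proper, and all parts of Theorem
\ref{structure} apply. Together with Theorem \ref{necessary}, this proves our
main result.

\begin{theorem}\label{main}
Let $G$ be an almost connected group, let $H$ be a closed subgroup, and let
$d\geq2$. There is a field net on $\RR^d$ with a locally proper action of $G$
whose unbroken subgroup is $H$ if and only if $G$ is amenable and $H$ is
compact. In that case the net and the action can be chosen such that\\[1mm]
(i) $G$ is the full gauge group of $\As\subset\Fs$, and every double cone
contains a frame,\\[1mm]
(ii) $\As$ is additive, $\As(\Os)\Omega$ is dense in $\Hs^H$ for every $\Os$,
and $\As(\Ws)=\Fs(\Ws)^H$ for every wedge.\\[1mm]
One may take for $\Fs$ a generalized free field with any prescribed mass gap
or, if $d\geq3$, a free massless field.
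\end{theorem}

In particular, every connected solvable Lie group is a completely broken
gauge group. The existence part holds, with the same proof, for every group
having a cocycle of exponent $0$. This includes the discrete groups listed
after \eqref{tessera}.

So far the gauge group has been defined relative to a given field net. We
show next that in the massless models the field net can be recovered from the
observables. This rests on the following fact, which is proved in the
appendix. By a DHR endomorphism we mean a transportable endomorphism
localized in a double cone \cite{DHR}.

\begin{prop}\label{sectors}
Let $\Fs$ be the net of a finite or countably infinite tensor product of free
scalar fields of arbitrary masses $\mu_n\geq0$ in $d\geq3$ dimensions. Every
DHR endomorphism of $\Fs$ with finite statistics is equivalent to a multiple
of the identity.
\end{prop}

\begin{theorem}\label{intrinsic}
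In the massless models of Theorem \ref{main}, the dual net of $\As$ in its
vacuum representation is $\Fs^H$, and $\Fs$ is the Doplicher--Roberts field
net of $\Fs^H$. Hence $G$ is the gauge group of $\As$ in the sense of
\cite{BDLR1}, and $H$ is its unbroken part.
\end{theorem}

\begin{proof}
The net $\Fs$ is Haag dual \cite{Ar}, and so is $\Fs^H$ on $\Hs^H$
\cite{DHR0}. Each double cone spacelike to $\Os$ lies in a wedge spacelike to
$\Os$. By Theorem \ref{structure}(ii), the nets $\As$ and $\Fs^H$ therefore
generate the same von Neumann algebra in the spacelike complement of $\Os$.
Taking commutants on $\Hs^H$ identifies the dual net.

Let $\rho$ be a DHR endomorphism of $\Fs^H$ with finite statistics, localized
in $\Os$. Its charge transporters define an extension to a DHR endomorphism
of $\Fs$. The extension respects products and intertwiners \cite{CDR}, hence
also conjugates, and so it has finite statistics. By Proposition
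\ref{sectors} it has the form $\sum_i\psi_i\,\cdot\,\psi_i^*$ for finitely
many isometries $\psi_i$ with orthogonal ranges. They belong to $\Fs(\Os)$ by
duality. Thus every such $\rho$ is implemented in $\Fs$. Since $H$ acts
faithfully, $\Fs$ is the complete field net of \cite{DR}.

In this setting every automorphism of $\FF$ fixing the observables preserves
the local algebras \cite{BDLR1}. So the gauge group of \cite{BDLR1} is the one
computed in Theorem \ref{structure}(i).
\end{proof}

We turn to nonamenable groups. The word length on a free group of finite rank
is of the form $\|c(g)\|^2$ for a cocycle $c$. The same is true of the
displacement of a base point in real or complex hyperbolic space \cite{FH}.
Since volumes grow at most exponentially, the free groups and the groups
$SO_0(n,1)$ and $SU(n,1)$ have cocycles of finite exponent.

\begin{theorem}\label{length}
Let $G$ have a cocycle of finite exponent, and let $H\subset G$ be a compact
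subgroup. Then $G$ acts on the free field nets of Section \ref{free} with
unbroken subgroup $H$, in such a way that $G$ is the full gauge group and
$\As(\Ws)=\Fs(\Ws)^H$. There is a double cone all of whose translates contain
frames. If $G$ is not amenable, there is also a double cone none of whose
translates contains an order parameter.
\end{theorem}

\begin{proof}
Choose the cocycle as in Lemma \ref{cocycles}(ii), and let $\int f=1$. The
one-particle space contains no translation invariant vector. By the mean
ergodic theorem, suitable convex combinations of translates of $f$ have
arbitrarily small norm, while their integral remains $1$. Proposition
\ref{frames} thus gives a frame in some double cone, and Theorem
\ref{structure}(i),(ii) applies. The last assertion follows from Theorem
\ref{necessary} and translation covariance.
\end{proof}

The proof of Theorem \ref{intrinsic} applies without change to the massless
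models of this theorem. So $SL(2,\RR)\cong SU(1,1)$ is the gauge group of a
net of observables in four dimensions. By Theorem \ref{necessary}, the
minimal length for its order parameters cannot be removed by any other choice
of model.

\section{Conclusions}\label{conclusions}

For unbroken symmetries, the condition singling out the gauge groups is
compactness. For broken symmetries of almost connected groups with order
parameters at all scales, we have found that it is amenability. The
constraint arises at short distances, where the different vacua become
indistinguishable. The existence of models depends on affine actions whose
orbits escape fast enough to be located by a noisy local measurement.

Three limitations should be noted. First, our models contain infinitely many
fields with the same mass spectrum. Unlike \cite{DP}, we do not obtain the
split property, and we do not know which noncompact groups are compatible
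with it.

Second, Theorem \ref{necessary} holds for all second countable locally
compact groups, but we have not proved its converse in that generality.
Marrakchi and Vaes showed that a finitely generated group with a cocycle of
exponent $0$ has the Liouville property \cite[Theorem 10.1]{MV}. Amenable
groups such as $\mathbb Z_2\wr\mathbb Z^3$ are therefore not covered by our
construction.

Third, if order parameters are required only in large regions, Theorem
\ref{length} gives a sufficient condition but no classification. It would be
interesting to know whether a noncompact group with Kazhdan's property (T)
can occur in that case.

\appendix
\section*{Appendix}

We prove Proposition \ref{sectors}. The first step follows the modular
argument by which Guido and Longo establish the covariance of sectors
\cite{GL}. The second adapts Popa's use of a continuous flip together with
property (T) \cite{Po}.

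The net $\Fs$ satisfies Haag duality \cite{Ar}, and the modular group of
$(\Fs(\Ws),\Omega)$ acts by the boosts preserving $\Ws$ \cite{BW}. We also
need the following fact. If the base of a double cone $\widetilde\Os$ is a
time-zero ball centered on the edge of $\Ws=\{x:x_1>|x_0|\}$, then
$\Fs(\widetilde\Os)$ is generated by the local algebras in
$\widetilde\Os\cap\Ws$ and $\widetilde\Os\cap\Ws'$. Indeed, smooth Cauchy data
in the ball which vanish near a hyperplane are dense among all smooth Cauchy
data in the ball, for the norm of $H^{1/2}\oplus H^{-1/2}$. All three
properties are statements about one-particle subspaces. They pass to direct
sums of these, and hence to infinite tensor products of the nets.

An endomorphism of finite statistics is a finite direct sum of irreducible
ones. So let $\rho$ be irreducible and localized in $\Os\subset\Ws$. It has a
conjugate $\bar\rho$ localized in $\Os$. There are isometries
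$r,\bar r\in\Fs(\Os)$, intertwining $\id$ with $\bar\rho\rho$ and with
$\rho\bar\rho$ respectively, such that $\bar r^*\rho(r)$ is a nonzero scalar
\cite{DHR}.

\medskip\noindent\emph{Covariance.}
Being transportable into $\Ws'$, the endomorphisms $\rho$ and $\bar\rho$
extend to normal endomorphisms of $\Fs(\Ws)$. The left inverse
$\Phi=r^*\bar\rho(\,\cdot\,)r$ is faithful there. For if $\bar\rho(B)r=0$,
then
$$B\,\bar r^*\rho(r)=\bar r^*\rho(\bar\rho(B)r)=0.$$
So $\rho\Phi$ is a faithful normal conditional expectation onto
$\rho(\Fs(\Ws))$, and it preserves the state $\omega\circ\Phi$. By Takesaki's
theorem \cite{Ta}, the modular groups satisfy
$\sigma_t^{\omega\circ\Phi}\circ\rho=\rho\circ\sigma_t^\omega$.

Let $u_t\in\Fs(\Ws)$ be the Connes cocycle of $\omega\circ\Phi$ with respect
to $\omega$. Let $L_t$ be the boosts, parametrized so that
$\sigma^\omega_t=\tau_{L_t}$. Then
$$\Ad(u_tU(L_t))\circ\rho=\rho\circ\tau_{L_t}$$
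on $\Fs(\Ws)$. The relation also holds on the local algebras in $\Ws'$, where
$\rho$ and $\Ad u_t$ act trivially. Both sides are locally normal, so it holds
on every $\Fs(\widetilde\Os)$ as above, and therefore on $\FF$.

Transporting $\rho$ into other wedges, we see that the boosts of every wedge
are implemented in $\rho$ by strongly continuous families of unitaries. Their
generators span the Poincar\'e Lie algebra. Using coordinates of the second
kind and the irreducibility of $\rho$, we obtain a projective representation
$U_\rho$ of the Poincar\'e group which implements $\tau$ in $\rho$. Its
unitaries can be chosen strongly continuous on a compact neighborhood $N$ of
the identity.

The unitary $z_L=U_\rho(L)U(L)^*$ intertwines $\tau_L\rho\tau_L^{-1}$ with
$\rho$. By Haag duality it is local, and for $L\in N$ these unitaries belong
to one fixed local algebra.

\medskip\noindent\emph{Rigidity.}
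Consider the doubled net $\Fs\otimes\Fs$, which is of the same kind. The
endomorphism $\kappa=\rho\otimes\id$ is irreducible and has finite statistics.
We now use the symbols $r$ and $z_L$ for the objects associated with $\kappa$.
Let $\beta_s$ be the rotation of the two copies of the field by the angle $s$.
These are unbroken symmetries of the doubled net. Put
$\kappa_s=\beta_s\kappa\beta_s^{-1}$. The unitaries
$$T_s(L)=\bar\kappa(\beta_s(z_L))\,U_{\bar\kappa}(L)$$
implement $\tau_L$ in the representation $\bar\kappa\kappa_s$. They form a
projective representation whose multiplier is the product of the multipliers
of $U_\kappa$ and $U_{\bar\kappa}$, so it does not depend on $s$. By local
normality of $\bar\kappa$, the map $(s,L)\mapsto T_s(L)$ is strongly
continuous on $\RR\times N$.

The operator $T_0(L)\,r\,U(L)^*$ intertwines $\id$ with $\bar\kappa\kappa$.
The space of such intertwiners is one-dimensional, so
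$T_0(L)r\Omega=\chi(L)r\Omega$ for a phase $\chi(L)$, which is continuous on
$N$. It follows that $\chi^{-1}T_s$ is a continuous unitary representation for
every $s$. As $s\to0$,
$$\sup_{L\in N}\|\chi(L)^{-1}T_s(L)r\Omega-r\Omega\|\longrightarrow0.$$

For $d\geq3$ the Lorentz group preserves no probability measure on the
projective space of $\RR^d$. Hence the translations have relative property
(T) in the Poincar\'e group \cite[Sect.~1.4]{BHV}. Since $N$ generates the
group, this means that there is an $\varepsilon>0$ with the following
property: a continuous unitary representation in which some unit vector is
moved by less than $\varepsilon$ under $N$ has a translation invariant unit
vector.

For small $s$ the representation $\bar\kappa\kappa_s$ therefore has a
translation invariant vector state. The endomorphism acts trivially on local
operators which have been translated far enough in a spacelike direction. So
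this state equals $\omega$, by (F2). Thus $\bar\kappa\kappa_s$ contains the
identity, and Frobenius reciprocity gives $\kappa_s\cong\kappa$.

The angles $s$ with $\kappa_s\cong\kappa$ form a subgroup of $\RR$. It
contains a neighborhood of $0$ and hence equals $\RR$. But $\kappa_{\pi/2}$
acts trivially on the first tensor factor. Restricting the equivalence
$\kappa\cong\kappa_{\pi/2}$ to that factor shows that a multiple of $\rho$ is
equivalent to a multiple of the identity representation. As $\rho$ is
irreducible, $\rho\cong\id$. \hfill$\square$

\end{document}
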